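\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Mag}[1]{\chi(#1\text{-}\mathrm{mod})}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tQ}{\mathsf{Q}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp lower bound for the magnitude of module categories}
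\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnitude, Auslander--Reiten sequence, irreducible morphism, biserial algebra}
\subjclass[2020]{16G10, 16G70}

\begin{document}

\begin{abstract}
We show that the magnitude of the module category of a representation-finite algebra exceeds the number of simple modules by at least one third of the number of Auslander--Reiten sequences with three middle terms that are not projective-injective. The constant $1/3$ is optimal. With natural weights in both counts, the inequality holds for every representation-finite algebra over an arbitrary field. It strengthens a conjecture of B{\o}rve, Horiatakis, and Kalck, which Enomoto proved over algebraically closed fields. The proof compares composition lengths along $\tau$-orbits and uses neither covering theory nor a classification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

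Magnitude is a numerical invariant of enriched categories, introduced by Leinster as a generalisation of the Euler characteristic \cite{Lei08,Lei13}. Chuang--King--Leinster determined it for the indecomposable projective modules over an algebra of finite global dimension \cite{CKL16}. B{\o}rve--Horiatakis--Kalck then considered all indecomposable modules over a representation-finite $k$-algebra $\Lambda$ \cite{BHK}. The resulting \textit{magnitude of the module category} $\Mag{\Lambda}$ is the sum of the entries of the inverse of the matrix $(\dim_k\Hom_\Lambda(X,Y))_{X,Y}$, where $X$ and $Y$ range over the indecomposables.

After computing this number for several classes of algebras, they conjectured that a representation-finite bound path algebra with $n$ simple modules satisfies $\Mag{\Lambda}\geq n$, with equality exactly when it is special biserial. Enomoto has proved the conjecture over algebraically closed fields \cite{Eno26}. He reduces it to representation-directed algebras by grading a standard form, and treats these with the hammocks of Ringel--Vossieck \cite{RV87}. For an algebra that is not special biserial, his theorem gives $\Mag{\Lambda}\geq n+1$.

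In this text we bound the difference $\Mag{\Lambda}-n$ below by a quantity that measures how far $\Lambda$ is from being special biserial, and we remove all hypotheses on the field and the algebra other than representation-finiteness. Call an Auslander--Reiten sequence \textit{branched} if at least three of its middle terms are not projective-injective. For an indecomposable module $X$, let $d_X=\dim_k(\End_\Lambda(X)/\rad\End_\Lambda(X))$. The two end terms of an Auslander--Reiten sequence $\eta$ give the same value, which we denote by $d_\eta$. Put
\[
\rho(\Lambda)=\sum_{S\text{ simple}}\frac1{d_S},\qquad
t(\Lambda)=\sum_{\eta\text{ branched}}\frac1{d_\eta}.
\]
If $k$ is algebraically closed, these are the number of simple modules and the number of branched sequences.

\begin{theorem*}[Theorem \ref{thm:main}, Corollary \ref{cor:biserial}, and Example \ref{ex:sharp}]
Let $\Lambda$ be a representation-finite algebra over an arbitrary field. Then
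\[
\tfrac13\,t(\Lambda)\;\leq\;\Mag{\Lambda}-\rho(\Lambda)\;\leq\;2\,t(\Lambda).
\]
In particular, $\Mag{\Lambda}\geq\rho(\Lambda)$, with equality if and only if every Auslander--Reiten sequence has at most two non-projective middle terms. Over every field, the lower bound is attained by connected algebras with $t(\Lambda)$ arbitrarily large.
\end{theorem*}

We deduce this from an exact formula and an estimate that holds on each $\tau$-orbit separately. The \textit{index} of an Auslander--Reiten sequence $\eta\colon 0\to X\to\bigoplus_iY_i\to Z\to0$, with the $Y_i$ indecomposable, is
\[
\kappa(\eta)=2-\#\{i : X\to Y_i\text{ is injective}\}-\#\{i : Y_i\to Z\text{ is surjective}\}.
\]
A \textit{run} is a maximal family of consecutive branched sequences along a $\tau$-orbit.

\begin{theorem*}[Theorems \ref{thm:formula} and \ref{thm:run}]
Let $\Lambda$ be a representation-finite algebra over an arbitrary field. Then
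\[
\Mag{\Lambda}=\rho(\Lambda)+\sum_{\eta\text{ branched}}\frac{\kappa(\eta)}{d_\eta},
\]
and the average of $\kappa$ over any run is at least $1/3$.
\end{theorem*}

The index of a branched sequence can be $0$ or $-1$, so the work lies in showing that such sequences are compensated by their neighbours. Our proof is independent of \cite{Eno26}. It rests on the four in the middle theorem of Bautista--Brenner \cite{BB81,BB83}, and on length arguments of the kind used for that theorem by them, by Liu \cite{Liu93}, and by Krause \cite{Kra94}. The bookkeeping is an instance of the discharging method from graph theory. We do not claim that the constant $2$ in the upper bound is optimal, see Remark \ref{rem:upper}.

\textbf{Structure of the paper.}
The formula is proved in Section \ref{sec:formula}. In Section \ref{sec:runs}, we sort branched sequences into types and derive length inequalities along a run. Section \ref{sec:primed} restricts the order in which the types can occur, and Section \ref{sec:total} turns these restrictions into the lower bound. Consequences and examples are collected in Section \ref{sec:examples}.

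\textbf{Notation and conventions.}
Throughout, $k$ is a field and $\Lambda$ is a representation-finite $k$-algebra. Modules are finite-dimensional left modules, and $|M|$ is the composition length of $M$. Modules and sequences are counted up to isomorphism. The \textit{middle terms} of an Auslander--Reiten sequence are the indecomposable summands of the module in the middle, counted with multiplicity. We extend $\tau$ and $\tau^{-1}$ additively, with value $0$ on projectives and on injectives, respectively.

\section{Magnitude and irreducible morphisms}\label{sec:formula}

For an indecomposable module $X$, let $X\to X^+$ and $X^-\to X$ be the minimal left and right almost split morphisms. We use the following standard facts, see \cite[Chapter V and \S VII.1]{ARS97}.
\begin{enumerate}
\item[(A1)] An irreducible morphism $X\to Y$ between indecomposables is either injective with $|X|<|Y|$, or surjective with $|X|>|Y|$. The multiplicity of $Y$ in $X^+$ is $\dim_k\Irr(X,Y)/d_Y$, and that of $X$ in $Y^-$ is $\dim_k\Irr(X,Y)/d_X$.
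\item[(A2)] If $X$ is not injective, then $(\tau^{-1}X)^-\simeq X^+$ and $|X^+|-|X|=|\tau^{-1}X|$. If $X$ is injective, then $|X^+|-|X|=-1$. If $X$ is projective, then $X^-=\rad X$.
\item[(A3)] We have $X^+\simeq\tau^{-1}(X^-)\oplus P$, where $P$ is projective and each indecomposable summand of $P$ is longer than $X$.
\end{enumerate}

\begin{lemma}[Four in the middle \cite{BB81,BB83}]\label{lem:four}
An Auslander--Reiten sequence over a representation-finite Artin algebra has at most four middle terms. If it has four, then one of them is projective-injective.
\end{lemma}

If a projective-injective module $P$ is a middle term, then the end terms are $\rad P$ and $P/\soc P$. Both have length $|P|-1$, and the remaining middle terms have total length $|P|-2$. Hence a branched sequence has exactly three middle terms that are not projective-injective, and possibly a fourth one that is.

For an Auslander--Reiten sequence $\eta$, let $u(\eta)$ and $v(\eta)$ be the numbers of middle terms that are longer than the left and the right end term, respectively. By (A1), we have $\kappa(\eta)=2-u(\eta)-v(\eta)$.

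\begin{theorem}\label{thm:formula}
We have $\Mag{\Lambda}=\rho(\Lambda)+\sum_\eta\kappa(\eta)/d_\eta$, where $\eta$ ranges over all Auslander--Reiten sequences. Moreover, $\kappa(\eta)=0$ unless $\eta$ is branched.
\end{theorem}
\begin{proof}
We start as in \cite{BHK}, keeping track of the numbers $d_Y$. For indecomposables $W$ and $Y$, the almost split property gives
\[
\dim_k\Hom(W,Y)-\dim_k\Hom(W,Y^-)+\dim_k\Hom(W,\tau Y)=d_Y\,\delta_{W,Y}.
\]
These equations exhibit the inverse of the matrix of Hom-dimensions. Summing its entries and using (A1), we obtain
\[
\Mag{\Lambda}=\sum_Y\frac1{d_Y}+\sum_\eta\frac1{d_\eta}-\sum_{X,Y}\frac{\dim_k\Irr(X,Y)}{d_Xd_Y}.
\]
The first two sums add up to $\rho(\Lambda)+\sum_\eta2/d_\eta$. Consider a non-zero term of the third sum. If $|X|<|Y|$, then $X$ is not injective, and these terms add up to $\sum_\eta u(\eta)/d_\eta$. If $|X|>|Y|$, then $Y$ is not projective, and these terms add up to $\sum_\eta v(\eta)/d_\eta$. This proves the formula.

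If $\eta$ has a single middle term, or a projective-injective one, then $u(\eta)=v(\eta)=1$. If it has two middle terms, then one of them is longer than the left end term precisely when the other is shorter than the right end term, so $u(\eta)+v(\eta)=2$. Every sequence that is not branched falls under one of these cases.
\end{proof}

\section{Runs of branched sequences}\label{sec:runs}

\subsection{Types}

\begin{definition}
A \textit{run} is a family of branched sequences
\[
\eta_r\colon\quad 0\longrightarrow X_r\longrightarrow X_r^+\longrightarrow X_{r+1}\longrightarrow0,
\]
indexed by a non-empty interval of $\mathbb Z$, that cannot be extended in either direction. We say that $\eta_r$ \textit{exists} if $r$ lies in this interval.
\end{definition}

A run is either finite with pairwise distinct members, or indexed by $\mathbb Z$ and periodic. The runs partition the set of branched sequences, and $d_{\eta_r}$ is constant along each of them.

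We fix a run until the end of Section \ref{sec:total}. Let $Y_{r,1},Y_{r,2},Y_{r,3}$ be the middle terms of $\eta_r$ that are not projective-injective. By (A3), we can number them so that, whenever $\eta_r$ and $\eta_{r+1}$ exist, either $Y_{r+1,i}\simeq\tau^{-1}Y_{r,i}$, or $Y_{r,i}$ is injective and $Y_{r+1,i}$ is projective. Define $Z_{r,i}$ by $Y_{r,i}^+\simeq X_{r+1}\oplus Z_{r,i}$. We write $x_r$, $y_{r,i}$, and $z_{r,i}$ for the lengths of these modules, and put $\Delta_r=x_{r+1}-x_r$. We freely shift the index $r$ and permute the labels $1,2,3$. When the letters $i,j,l$ occur together in a formula, $\{i,j,l\}=\{1,2,3\}$.

If $\eta_r$ has three middle terms, set
\[
U_r=\{i : y_{r,i}>x_r\},\qquad V_r=\{i : y_{r,i}>x_{r+1}\}.
\]
If it has four, set $U_r=V_r=\emptyset$. In the first case $\sum_iy_{r,i}=x_r+x_{r+1}$, so $i\in U_r$ and $j\in V_r$ force $i=j$. Each $\eta_r$ therefore has exactly one of the following \textit{types}. The last column records $\omega_r=3\kappa(\eta_r)-1$.
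\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Type & Description & $\kappa(\eta_r)$ & $\omega_r$\\ \hline
$\tO$ & three middle terms, $U_r=V_r=\emptyset$ & $2$ & $5$\\
$\tR_1,\tR_2,\tR_3$ & $|U_r|=1,2,3$ and $V_r=\emptyset$ & $1,0,-1$ & $2,-1,-4$\\
$\tF_1,\tF_2,\tF_3$ & $|V_r|=1,2,3$ and $U_r=\emptyset$ & $1,0,-1$ & $2,-1,-4$\\
$\tB$ & $U_r=V_r=\{i\}$ & $0$ & $-1$\\
$\tQ$ & four middle terms & $0$ & $-1$\\ \hline
\end{tabular}
\end{center}
We call $\eta_r$ \textit{rising} if it has type $\tO$ or $\tR_u$, and \textit{steep} if it has type $\tR_2$ or $\tR_3$. Note that $\Delta_r>0$ for type $\tR_u$. The duality $\Hom_k(-,k)$ reverses runs, interchanges $\tR_u$ with $\tF_u$, and fixes the other types. Each statement below thus has a dual.

\subsection{Length inequalities}

Define
\[
a_{r,i}=x_{r+1}-y_{r,i},\qquad m_{r,i}=x_{r+1}-y_{r,j}-y_{r,l},\qquad s_{r,i}=m_{r,i}+z_{r,j}+z_{r,l},
\]
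so that
\begin{equation}\label{eq:am}
a_{r,j}=m_{r,l}+y_{r,i},\qquad a_{r,j}+a_{r,l}=x_{r+1}+m_{r,i}.
\end{equation}
If $\eta_r$ has three middle terms, then $m_{r,i}=y_{r,i}-x_r$ and $a_{r,i}+m_{r,i}=\Delta_r$. In this case $a_{r,i}$ and $m_{r,i}$ are non-zero, $U_r=\{i:m_{r,i}>0\}$, and $V_r=\{i:a_{r,i}<0\}$. For type $\tQ$, we have $\sum_iy_{r,i}=x_r-1=x_{r+1}-1$, so all $m_{r,i}$ are positive.

By (A2), the module $Y_{r,i}$ is non-injective if and only if $a_{r,i}+z_{r,i}\geq0$. If $\eta_{r+1}$ exists, then
\begin{equation}\label{eq:y}
y_{r+1,i}\geq a_{r,i}+z_{r,i}.
\end{equation}
If $\eta_{r+1}$ has three middle terms, then \eqref{eq:am} and \eqref{eq:y} give
\begin{align}
m_{r+1,i}&\geq z_{r,i}-y_{r,i},\qquad a_{r+1,i}\geq s_{r,i},\label{eq:next}\\
m_{r+1,i}+a_{r,j}&\geq m_{r,l}+z_{r,i},\label{eq:one}\\
m_{r+1,i}+a_{r,j}+a_{r,l}&=y_{r+1,i}+m_{r,i}\geq a_{r,i}+m_{r,i}.\label{eq:two}
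\end{align}
Equality holds in \eqref{eq:y} and in the first part of \eqref{eq:next} if $Y_{r,i}$ is not injective, and in the second part if $Y_{r,j}$ and $Y_{r,l}$ are not injective. Finally, if $\eta_r$ and $\eta_{r+1}$ have three middle terms and no $Y_{r,i}$ is injective, then summing \eqref{eq:y} gives
\begin{equation}\label{eq:Delta}
\Delta_{r+1}=z_{r,1}+z_{r,2}+z_{r,3}-x_r.
\end{equation}

\begin{lemma}\label{lem:continue}
Suppose that $s_{r,i}>0$ for some $i$.
\begin{enumerate}
\item If $\eta_{r+1}$ exists, then it has three middle terms and $i\notin V_{r+1}$.
\item If none of $Y_{r,1},Y_{r,2},Y_{r,3}$ is injective, then $\eta_{r+1}$ exists and has no projective middle term.
\end{enumerate}
In particular, if $\eta_r$ is rising and all $s_{r,i}$ are positive, then $\eta_{r+1}$ exists and is rising.
\end{lemma}
\begin{proof}
In (1), we have $y_{r+1,j}+y_{r+1,l}\geq x_{r+1}+s_{r,i}>x_{r+1}$. This excludes type $\tQ$, and \eqref{eq:next} gives $i\notin V_{r+1}$. In (2), the module $\bigoplus_h\tau^{-1}Y_{r,h}$ is a summand of $X_{r+1}^+$ by (A3), and the same estimate shows that it is longer than $X_{r+1}$. Hence $X_{r+1}$ is not injective, and the sequence starting in it has three non-projective middle terms. By (1), it has no others.
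\end{proof}

The next lemma is the familiar fact that an irreducible monomorphism propagates through a mesh.

\begin{lemma}\label{lem:mono}
Let $M$ and $N$ be indecomposable, with $M^+\simeq N\oplus E$ and $a=|N|-|M|>0$. Then $M\oplus E$ has no injective summand, and $(\tau^{-1}M)^+\simeq\tau^{-1}N\oplus\tau^{-1}E\oplus P$ with $P$ projective. Every indecomposable summand of $\tau^{-1}E\oplus P$ has length at least $a$.
\end{lemma}
\begin{proof}
By (A2), $M$ is not injective and $|\tau^{-1}M|=a+|E|$. If $L$ is an indecomposable summand of $E$, then $\tau^{-1}M$ is a summand of $L^+$, so $|L^+|-|L|\geq a$. Thus $L$ is not injective and $|\tau^{-1}L|\geq a$. The rest follows from (A3).
\end{proof}

\begin{lemma}\label{lem:arm}
Fix $i$ and omit it from the notation. Suppose that $\eta_0$ and $\eta_1$ exist and that $a_0>0$.
\begin{enumerate}
\item The module $Z_0$ has no injective summand, $Z_1\simeq\tau^{-1}Z_0\oplus P$ with $P$ projective, and every indecomposable summand of $Z_1$ has length at least $a_0$. In particular, $z_1\geq a_0$ unless $z_0=z_1=0$.
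\item Suppose that $\eta_2$ exists, $z_1>0$, and $z_2<a_0+a_1$. Then $z_2=\max(a_1,0)$, and we have $z_0=0$ or $z_1=a_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Lemma \ref{lem:mono} for $M=Y_0$ and $N=X_1$.

In (2), we have $a_1+z_1\geq a_1+a_0>0$. Hence $Y_2\simeq\tau^{-1}Y_1$ and $y_2=a_1+z_1>z_2$. By (A3), $Z_2$ has no projective summand, so $Z_2\simeq\tau^{-1}Z_1$. If $Z_1=L\oplus L'$ with $L$ indecomposable and $L'\neq0$, then
\[
z_2\geq|L^+|-|L|\geq y_2-|L|=a_1+|L'|\geq a_1+a_0,
\]
contrary to the assumption. So $Z_1$ is indecomposable. Write $Z_1^+\simeq Y_2\oplus W$. By (A2), $z_2=\max(a_1+|W|,0)$, whence $|W|<a_0$. We show that $W=0$.

If $Z_0\neq0$, then $Z_0\simeq\tau Z_1$ by (1). Write $Z_0^+\simeq Y_1\oplus E$, and note that $y_1-z_0=a_0$. Lemma \ref{lem:mono} for $M=Z_0$ and $N=Y_1$ gives $W=0$ and $E=0$. Therefore $z_1=y_1-z_0=a_0$.

If $Z_0=0$, then $y_1=a_0$ and $Z_1$ is projective, say with $\rad Z_1\simeq Y_1\oplus E$. By (A3), an indecomposable summand of $W$ is either projective and longer than $Z_1$, or of the form $\tau^{-1}L$ for a summand $L$ of $E$. In the latter case, its length is at least $z_1-|L|>y_1$. Both alternatives contradict $|W|<a_0$, so $W=0$.
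\end{proof}

\section{Primed sequences}\label{sec:primed}

\subsection{First properties}

A sequence of type $\tR_3$ is always followed by a rising sequence. We now single out a larger class with this property, by taking the preceding sequence into account.

\begin{definition}
Put $c_{r,i}=a_{r-1,i}$ if $\eta_{r-1}$ exists, $a_{r-1,i}>0$, and $i\in U_r$. Otherwise put $c_{r,i}=0$. Let
\[
a'_{r,i}=a_{r,i}+c_{r,i},\qquad m'_{r,i}=m_{r,i}+c_{r,j}+c_{r,l}.
\]
We say that $\eta_r$ is \textit{primed} if $m'_{r,i}>0$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:c}
We have $y_{r,i}>c_{r,i}$ and $z_{r,i}\geq c_{r,i}$. If $i\in U_{r+1}$, then $z_{r+1,i}\geq a'_{r,i}$.
\end{lemma}
\begin{proof}
Omit $i$. If $c_r>0$, then $z_{r-1}=m_r+y_{r-1}>0$. Hence $y_r=c_r+z_{r-1}>c_r$, and $z_r\geq c_r$ by Lemma \ref{lem:arm}(1).

Let $i\in U_{r+1}$. If $c_r=0$, then $z_{r+1}\geq c_{r+1}\geq a_r=a'_r$. Suppose that $c_r>0$ and $z_{r+1}<a'_r$. Then $a_r+z_r\geq a'_r>0$, so $Y_r$ is not injective and $z_r=m_{r+1}+y_r>a_{r-1}$. Since also $z_{r-1}>0$, this contradicts Lemma \ref{lem:arm}(2).
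\end{proof}

\begin{lemma}\label{lem:primed}
\,
\begin{enumerate}
\item If $m'_{r,1},m'_{r,2}>0$, then all $a'_{r,i}$ are positive, $\eta_{r+1}$ exists and has three middle terms, and $V_{r+1}\subseteq\{3\}$. If $\eta_r$ is primed, then $\eta_{r+1}$ is rising.
\item If $\eta_r$ is primed and $U_{r+1}\neq\emptyset$, then $\eta_{r+2}$ exists and is rising.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:am} and Lemma \ref{lem:c}, we have $a'_{r,j}=m'_{r,l}+y_{r,i}-c_{r,i}>m'_{r,l}$, as well as $a_{r,i}+z_{r,i}\geq a'_{r,i}$ and $s_{r,i}\geq m'_{r,i}$. Thus (1) follows from Lemma \ref{lem:continue}.

For (2), let $j\in U_{r+1}$. Then $s_{r+1,j}>0$. For $i\neq j$, Lemma \ref{lem:c} and \eqref{eq:one} give
\[
s_{r+1,i}\geq m_{r+1,i}+a_{r,j}+c_{r,j}\geq m_{r,l}+z_{r,i}+c_{r,j}\geq m'_{r,l}>0.
\]
Since $\eta_{r+1}$ is rising, Lemma \ref{lem:continue} applies.
\end{proof}

\begin{lemma}\label{lem:list}
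\,
\begin{enumerate}
\item Sequences of type $\tR_3$ or $\tQ$ are primed.
\item If $\eta_1$ has type $\tR_2$ and some $m_{0,i}$ is positive, then $\eta_1$ is primed.
\item If the types of $(\eta_0,\eta_1)$ are $(\tR_3,\tR_1)$ or $(\tR_2,\tB)$, then $\eta_1$ is primed.
\item If $\eta_0$ and $\eta_1$ have type $\tB$, then $\eta_2$ exists and $|V_2|\leq1$. If $\eta_2$ also has type $\tB$, then it is primed.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. In the other parts, recall from \eqref{eq:am} that $m_{0,l}>0$ implies $a_{0,j}>0$ for $j\neq l$.

(2) Let $U_1=\{1,2\}$. Only $m'_{1,3}$ needs to be checked. If $m_{0,1}>0$, then $m'_{1,3}\geq m_{1,3}+a_{0,2}\geq m_{0,1}>0$ by \eqref{eq:one}. The case $m_{0,2}>0$ is symmetric. If $m_{0,3}>0$, then $m'_{1,3}=m_{1,3}+a_{0,1}+a_{0,2}>0$ by \eqref{eq:two}.

(3) We may assume that $\{1,2\}\subseteq U_0$ and $U_1=\{3\}$; in the second case this uses Lemma \ref{lem:primed}(1). Then $c_{1,3}=a_{0,3}$, and \eqref{eq:one} gives $m'_{1,1}\geq m_{0,2}>0$ and $m'_{1,2}\geq m_{0,1}>0$.

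(4) Let $U_0=\{3\}$. By Lemma \ref{lem:continue}(1), $3\notin V_1$, so we may assume that $U_1=\{1\}$. Then $m'_{1,1}>0$ and $m'_{1,2}=m_{1,2}+a_{0,1}\geq m_{0,3}>0$. By Lemma \ref{lem:primed}(1), $\eta_2$ exists and $V_2\subseteq\{3\}$. If $\eta_2$ has type $\tB$, then $U_2=\{3\}$ and $c_{2,3}=a_{1,3}$. Now \eqref{eq:one} gives $m'_{2,2}\geq m_{1,1}>0$ and $m'_{2,1}\geq m_{1,2}+z_{1,1}\geq m'_{1,2}>0$.
\end{proof}

\begin{lemma}\label{lem:long}
Suppose that $\eta_1$ is steep and $\eta_0$ is primed, or that the types of $(\eta_0,\eta_1)$ are $(\tB,\tR_3)$. Then $\eta_2$ and $\eta_3$ exist and are rising. If moreover $U_2\neq\emptyset$, then $\eta_2$ is primed, and $\eta_4$ exists and is rising.
\end{lemma}
\begin{proof}
Choose the labels so that $\{1,2\}\subseteq U_1$, and so that $U_0=\{3\}$ in the second case. We claim that
\begin{equation}\label{eq:long}
z_{1,i}>0\quad\text{and}\quad m_{1,3}+z_{1,i}>0\qquad\text{for }i=1,2.
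\end{equation}
In both cases $z_{1,i}\geq a'_{0,i}>0$ by Lemma \ref{lem:c}. In the second case $m_{1,3}>0$. In the first case, \eqref{eq:one} gives $m_{1,3}+a'_{0,1}\geq m_{0,2}+z_{0,3}+c_{0,1}\geq m'_{0,2}>0$, and likewise with $1$ and $2$ interchanged. This proves \eqref{eq:long}.

All $s_{1,i}$ are now positive, so $\eta_2$ exists and is rising. By Lemma \ref{lem:arm}(1), $z_{2,j}\geq a_{1,j}$ for $j=1,2$. By \eqref{eq:one} and \eqref{eq:long},
\begin{equation}\label{eq:long2}
m_{2,i}+a_{1,j}>0\qquad\text{for all }i\neq j.
\end{equation}
Hence all $s_{2,i}$ are positive, and $\eta_3$ exists and is rising.

Suppose that $j\in U_2$. Then $c_{2,j}=a_{1,j}$, so $\eta_2$ is primed by \eqref{eq:long2}. Lemma \ref{lem:arm}(1) gives $z_{3,1}\geq a_{2,1}$ and $z_{3,2}\geq a_{2,2}$. Therefore $s_{3,3}\geq\Delta_2>0$ by \eqref{eq:two}, and
\[
s_{3,1}\geq m_{3,1}+a_{2,2}\geq m_{2,3}+z_{2,1}\geq m_{2,3}+a_{1,1}>0.
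\]
By symmetry $s_{3,2}>0$. So $\eta_4$ exists and is rising.
\end{proof}

\subsection{Forbidden patterns}

The two growth arguments in the next proof are numerical versions of the classical exclusion of sectional subgraphs of types $\widetilde E_6$ and $\widetilde E_7$ (cf.\ \cite{HPR80,BB83}).

\begin{lemma}\label{lem:growth}
\,
\begin{enumerate}
\item If $\eta_0$ is primed or has type $\tR_u$, then $\eta_1$ does not have type $\tR_3$.
\item No three consecutive sequences are steep, and consecutive sequences of types $(\tB,\tR_3)$ are not followed by a steep one.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the following condition.
\begin{quote}
$(G_r)$: The sequence $\eta_r$ is rising, $\Delta_r>0$, and the numbers $\min(y_{r,i},z_{r,i})$ are positive with sum greater than $x_r$.
\end{quote}
If it holds, then $s_{r,i}=y_{r,i}+z_{r,j}+z_{r,l}-x_r>0$ for all $i$. So $\eta_{r+1}$ exists and is rising, and $\Delta_{r+1}>0$ by \eqref{eq:Delta}. By \eqref{eq:y} and Lemma \ref{lem:arm}(1), both $y_{r+1,i}$ and $z_{r+1,i}$ are at least $a_{r,i}>0$, and $\sum_ia_{r,i}=x_{r+1}+\Delta_r>x_{r+1}$. Thus $(G_r)$ implies $(G_{r+1})$. Since the lengths $x_r$ are bounded, $(G_r)$ never holds.

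(1) All $a'_{0,i}$ are positive, and some $m'_{0,i}$ is positive. Hence $\sum_ha'_{0,h}=a'_{0,i}+x_1+m'_{0,i}>x_1$. If $\eta_1$ had type $\tR_3$, then \eqref{eq:y} and Lemma \ref{lem:c} would give $\min(y_{1,h},z_{1,h})\geq a'_{0,h}$ for all $h$, and $(G_1)$ would hold.

(2) Suppose that $\eta_0,\eta_1,\eta_2$ form one of the two patterns. Choose the labels so that $\{1,2\}\subseteq U_1$, and so that $U_0=\{3\}$ if $\eta_0$ has type $\tB$. For $i=1,2$, we have $z_{1,i}\geq a_{0,i}>0$, and therefore $z_{2,i}\geq a_{1,i}$. If $3\in U_2$, then also $z_{2,3}\geq a_{1,3}$, and $(G_2)$ holds. So $U_2=\{1,2\}$. We now consider a second condition.
\begin{quote}
$(H_r)$: The sequence $\eta_r$ has three middle terms, $\eta_{r+1}$ and $\eta_{r+2}$ are rising, and $\Delta_{r+1},\Delta_{r+2}>0$. For $i=1,2$, we have $z_{r,i}>0$ and $z_{r+1,i}>a_{r,i}>0$. Finally, $\delta_r=m_{r+1,3}+a_{r,1}+a_{r,2}$ is positive.
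\end{quote}
Condition $(H_0)$ holds. Indeed, for $i=1,2$ we have $z_{0,i}>y_{0,i}$ and $z_{1,i}>y_{1,i}>a_{0,i}$, since $i\in U_1\cap U_2$. Also, \eqref{eq:two} gives $\delta_0>0$, since $\Delta_0>0$ or $m_{0,3}>0$.

It remains to show that $(H_r)$ implies $(H_{r+1})$, as the $x_r$ are then unbounded. We may take $r=0$. Lemma \ref{lem:arm}(2) gives $z_{2,i}\geq a_{0,i}+a_{1,i}>a_{1,i}$ for $i=1,2$. Thus $s_{2,3}\geq\delta_1\geq\Delta_1>0$ by \eqref{eq:two}, and
\[
s_{2,1}\geq m_{2,1}+a_{1,2}+a_{0,2}\geq m_{1,3}+z_{1,1}+a_{0,2}>\delta_0>0
\]
by \eqref{eq:one}. By symmetry $s_{2,2}>0$, so $\eta_3$ exists and is rising. By \eqref{eq:Delta} and \eqref{eq:am},
\[
\Delta_3\geq a_{1,1}+a_{1,2}-x_2+a_{0,1}+a_{0,2}=\delta_0>0.
\]
This establishes $(H_1)$.
\end{proof}

\begin{lemma}\label{lem:R3O}
Suppose that the types of $(\eta_0,\eta_1)$ are $(\tR_3,\tO)$. Then $\eta_2$ does not have type $\tF_2$ or $\tF_3$. Moreover, the types of $(\eta_2,\eta_3)$ are none of $(\tF_1,\tF_v)$, $(\tB,\tF_v)$, or $(\tB,\tB)$, where $v\geq2$.
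\end{lemma}
\begin{proof}
We may assume that $\eta_2$ exists and $V_2\neq\emptyset$. By \eqref{eq:Delta}, we have $x_3=\sum_j(z_{0,j}+z_{1,j})-x_0$. Hence $z_{0,j}+z_{1,j}>0$ for some $j$. For any such $j$, Lemma \ref{lem:arm}(1) gives $z_{1,j}\geq a_{0,j}$. Then $s_{1,i}\geq m_{0,l}>0$ for $i\neq j$ by \eqref{eq:one}, so $V_2=\{j\}$. This proves the first claim, and it shows that $j$ is unique. Say $j=3$, so that
\[
z_{0,1}=z_{0,2}=z_{1,1}=z_{1,2}=0,\qquad a_{1,3}=m_{0,3},\qquad a_{2,3}=m_{1,3}.
\]

Suppose that $(\eta_2,\eta_3)$ has one of the listed types. Then $V_3$ contains a label other than $3$; for $(\tB,\tB)$ this follows from Lemma \ref{lem:continue}(1). Say $1\in V_3$, so that $U_3\subseteq\{1\}$. If $z_{2,3}\geq a_{0,3}+a_{1,3}$, then two applications of \eqref{eq:one} give
\[
s_{2,1}\geq m_{2,1}+a_{1,3}+a_{0,3}\geq m_{1,2}+a_{0,3}\geq m_{0,1}>0,
\]
which contradicts $1\in V_3$. By Lemma \ref{lem:arm}(2), we conclude that $z_{2,3}=a_{1,3}$, and that $z_{0,3}=0$ or $z_{1,3}=a_{0,3}$.

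Since $3\notin U_3$, the module $Y_{3,3}$ is not projective, so $Y_{2,3}$ is not injective. Hence
\[
0<y_{3,3}=a_{2,3}+z_{2,3}=m_{1,3}+a_{1,3}=\Delta_1=z_{0,3}-x_0.
\]
It follows that $z_{0,3}>0$ and $z_{1,3}=a_{0,3}$. Then $m_{2,3}=z_{1,3}-y_{1,3}=-z_{0,3}<0$. So $\eta_2$ has type $\tF_1$, and therefore $U_3=\emptyset$.

For $i=1,2$, the module $Z_{2,i}$ is projective because $Z_{1,i}=0$. As $z_{2,i}-y_{2,i}=m_{3,i}<0$, it vanishes by (A3). Now \eqref{eq:Delta} gives
\[
x_4=\Delta_2+z_{2,3}=(z_{1,3}-x_1)+a_{1,3}=-y_{0,3}+m_{0,3}=-x_0,
\]
which is absurd.
\end{proof}

\section{The total index of a run}\label{sec:total}

We want to show that the numbers $\omega_r=3\kappa(\eta_r)-1$ have non-negative sum. Each negative $\omega_r$ will be treated as a debt that is passed along the run, to the right or to the left, until sequences with positive $\omega_r$ have paid it.

\begin{definition}\label{def:exempt}
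The sequence $\eta_r$ is \textit{exempt} if it has type $\tF_2$ or $\tF_3$, or if it has type $\tB$ and one of the following holds.
\begin{enumerate}
\item[(a)] The sequence $\eta_{r+1}$ does not exist, or it has type $\tF_2$.
\item[(b)] The sequence $\eta_r$ is followed, but not preceded, by a sequence of type $\tB$.
\end{enumerate}
The dual notion is called \textit{co-exempt}.
\end{definition}

Rising sequences are not exempt. By Lemma \ref{lem:primed}(1), neither are primed ones.

\begin{lemma}\label{lem:exempt}
No sequence is both exempt and co-exempt.
\end{lemma}
\begin{proof}
Such a sequence $\eta_r$ would have type $\tB$. If $\eta_{r+1}$ had type $\tB$, then the dual of (b) would fail, and so would the dual of (a), by the dual of Lemma \ref{lem:list}(4). Thus $\eta_{r+1}$ does not have type $\tB$, and dually neither does $\eta_{r-1}$. So (a) and its dual hold. Since $\eta_r$ is not primed, Lemma \ref{lem:list}(3) shows that $\eta_{r-1}$ does not have type $\tR_2$. Dually, $\eta_{r+1}$ does not have type $\tF_2$. Hence neither neighbour exists.

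Let $U_r=\{3\}$. Then $s_{r,3}$, $a_{r,1}$, and $a_{r,2}$ are positive, so Lemma \ref{lem:continue}(2) forces $Y_{r,3}$ to be injective. Dually, it is projective. This contradicts the choice of the $Y_{r,i}$.
\end{proof}

Fix $p\leq q$ such that $\eta_p$ and $\eta_q$ exist. Define the debt $f_r$ that enters $\eta_r$ from the left by
\[
f_p=0,\qquad f_{r+1}=\begin{cases}0&\text{if $\eta_r$ is exempt,}\\ \max(0,f_r-\omega_r)&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:debt}
Let $p\leq r\leq q$, and suppose that $f_{r+1}>0$.
\begin{enumerate}
\item We have $f_{r+1}\leq5$, the type of $\eta_r$ is $\tR_u$, $\tB$, or $\tQ$, and $\eta_{r+1}$ exists and is not exempt.
\item If $f_{r+1}\geq2$, then $\eta_r$ is primed. Moreover, it is steep, or it has type $\tR_1$ and follows a steep sequence, or it has type $\tB$ and follows a sequence of type $\tR_2$ or $\tB$.
\item If $f_{r+1}\geq3$, then either $\eta_r$ has type $\tR_3$ and $f_{r+1}=4$, or $\eta_{r+2}$ exists and is rising.
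\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $r$, and we may use what the cases below establish for smaller indices. The induction hypothesis has three consequences for $h\leq r$.
\begin{itemize}
\item If $f_h>0$, then some $m_{h-1,i}$ is positive, so $\eta_h$ has three middle terms.
\item If $\eta_h$ is not rising, then $f_h\leq1$.
\item If $f_{h+1}\geq4$, then $\eta_h$ is steep. Indeed, $f_h\leq5$, so a sequence of type $\tO$ or $\tR_1$ passes on at most $3$, and one that is not rising passes on at most $2$.
\end{itemize}
In particular, types $\tO$ and $\tF_v$ give $f_{r+1}=0$. We go through the other types. Whenever $\eta_r$ is primed, $\eta_{r+1}$ exists and is rising, hence not exempt.

\textit{Type $\tQ$.} Here $f_r=0$ and $f_{r+1}=1$, and $\eta_r$ is primed.

\textit{Type $\tR_3$.} The sequence is primed. If $f_r=0$, then $f_{r+1}=4$. If $f_r>0$, then Lemma \ref{lem:growth}(1) shows that $\eta_{r-1}$ has type $\tB$ and is not primed. Hence $f_r=1$ and $f_{r+1}=5$. Lemma \ref{lem:long} applies to $(\eta_{r-1},\eta_r)$ and gives (3).

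\textit{Type $\tR_2$.} Here $f_{r+1}=f_r+1$. By Lemma \ref{lem:primed}(1), $\eta_{r+1}$ exists and $|V_{r+1}|\leq1$. If it has type $\tB$, it is primed by Lemma \ref{lem:list}(3). So it is not exempt. If $f_r\geq1$, then $\eta_r$ is primed by Lemma \ref{lem:list}(2). If $f_r\geq2$, then $\eta_{r-1}$ is primed, so Lemma \ref{lem:long} applies to $(\eta_{r-1},\eta_r)$ and gives (3). It remains to exclude $f_r=5$. In that case $\eta_{r-1}$ is steep. If it has type $\tR_2$, then $f_{r-1}=4$, and $\eta_{r-2}$ is steep. If it has type $\tR_3$, then $f_{r-1}=1$, and $\eta_{r-2}$ has type $\tB$. Both contradict Lemma \ref{lem:growth}(2).

\textit{Type $\tR_1$.} Here $f_r=f_{r+1}+2\geq3$, so $\eta_{r-1}$ is primed. By Lemma \ref{lem:primed}(2), $\eta_{r+1}$ exists and is rising. Suppose that $f_{r+1}\geq2$. Then $f_r\geq4$, and $\eta_{r-1}$ is steep. By the previous two cases, there are two possibilities. Either $\eta_{r-1}$ has type $\tR_3$ and $f_r=4$, in which case $f_{r+1}=2$ and $\eta_r$ is primed by Lemma \ref{lem:list}(3). Or Lemma \ref{lem:long} applies to $(\eta_{r-2},\eta_{r-1})$, in which case $\eta_r$ is primed and $\eta_{r+2}$ is rising.

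\textit{Type $\tB$.} Here $f_r\leq1$ and $f_{r+1}=f_r+1$. Since $\eta_r$ is not exempt, $\eta_{r+1}$ exists and does not have type $\tF_2$. By Lemma \ref{lem:continue}(1), it does not have type $\tF_3$. If it has type $\tB$, then so does $\eta_{r-1}$, and $\eta_{r+1}$ is primed by Lemma \ref{lem:list}(4). So it is not exempt. Suppose that $f_r=1$. As $\eta_r$ is not rising, the cases above show that $\eta_{r-1}$ has type $\tR_2$ or $\tB$. In the latter case $\eta_{r-2}$ has type $\tB$ too, because $\eta_{r-1}$ is not exempt. By Lemma \ref{lem:list}(3) or (4), $\eta_r$ is primed.
\end{proof}

\begin{theorem}\label{thm:run}
Let $\mathcal R$ be the set of distinct sequences in a run. Then $\sum_{\eta\in\mathcal R}\kappa(\eta)\geq\frac13|\mathcal R|$.
\end{theorem}
\begin{proof}
Dually to $f_r$, define the debt $b_r$ that enters $\eta_r$ from the right. That is, $b_q=0$, and $b_{r-1}$ is $0$ if $\eta_r$ is co-exempt and $\max(0,b_r-\omega_r)$ otherwise. We claim that
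\begin{equation}\label{eq:balance}
\omega_r\geq(f_r-f_{r+1})+(b_r-b_{r-1})\qquad\text{for }p\leq r\leq q.
\end{equation}

Suppose that $\omega_r<0$. If $\eta_r$ is not exempt, the first bracket equals $\omega_r$. If it is exempt, the first bracket vanishes, since $f_r=0$ by Proposition \ref{prop:debt}(1). The second bracket behaves dually, so \eqref{eq:balance} follows from Lemma \ref{lem:exempt}.

Suppose that $\omega_r>0$. The right-hand side is then $\min(f_r,\omega_r)+\min(b_r,\omega_r)$. By the dual of Proposition \ref{prop:debt}(1), we have $b_r=0$ whenever $\eta_{r+1}$ is rising.

Let $\eta_r$ have type $\tR_1$, so that $\omega_r=2$. Since $U_r\neq\emptyset$, the duals of Proposition \ref{prop:debt}(2) and Lemma \ref{lem:primed}(1) give $b_r\leq1$. If $f_r\geq2$, then $\eta_{r-1}$ is primed, so $\eta_{r+1}$ is rising by Lemma \ref{lem:primed}(2), and $b_r=0$. Hence \eqref{eq:balance} holds. Type $\tF_1$ is dual.

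Let $\eta_r$ have type $\tO$, so that $\omega_r=5$, and suppose that $f_r+b_r\geq6$. By duality, we may assume that $f_r\geq3$. As $f_r\leq5$, we have $b_r>0$, so $\eta_{r+1}$ is not rising. By Proposition \ref{prop:debt}(3), $\eta_{r-1}$ has type $\tR_3$ and $f_r=4$. Thus $b_r\geq2$. But every possibility for $\eta_{r+1}$ and $\eta_{r+2}$ in the dual of Proposition \ref{prop:debt}(2) is excluded by Lemma \ref{lem:R3O}. This proves \eqref{eq:balance}.

Summing \eqref{eq:balance}, we obtain
\[
\sum_{r=p}^q\omega_r\geq-f_{q+1}-b_{p-1}\geq-10.
\]
If the run is finite, let $\eta_p$ and $\eta_q$ be its first and last members. Then $f_{q+1}=b_{p-1}=0$ by Proposition \ref{prop:debt}(1) and its dual, so the sum is non-negative. If the run is periodic, let the interval $[p,q]$ consist of $N$ periods. As $N$ is arbitrary, the sum over one period is non-negative.
\end{proof}

\begin{theorem}\label{thm:main}
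We have $\frac13\,t(\Lambda)\leq\Mag{\Lambda}-\rho(\Lambda)\leq2\,t(\Lambda)$.
\end{theorem}
\begin{proof}
Group the terms in Theorem \ref{thm:formula} by runs. Since $d_\eta$ is constant along each run, the lower bound follows from Theorem \ref{thm:run}. The upper bound follows from $\kappa(\eta)\leq2$.
\end{proof}

\section{Biserial algebras and examples}\label{sec:examples}

Let $\beta(\Lambda)$ be the largest number of non-projective middle terms of an Auslander--Reiten sequence.

\begin{corollary}\label{cor:biserial}
We have $\Mag{\Lambda}\geq\rho(\Lambda)$, and the following assertions are equivalent.
\begin{enumerate}
\item $\Mag{\Lambda}=\rho(\Lambda)$.
\item No Auslander--Reiten sequence is branched.
\item $\beta(\Lambda)\leq2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The inequality and the equivalence of (1) and (2) follow from Theorem \ref{thm:main}, and (2) clearly implies (3). If there is a branched sequence, then by Theorem \ref{thm:run} there is one of type $\tO$, $\tF_1$, or $\tR_1$. In the first two cases, no middle term is longer than the left end term, so none is projective. In the third case, Lemma \ref{lem:continue}(2) shows that the next sequence has three non-projective middle terms. Hence $\beta(\Lambda)\geq3$.
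\end{proof}

A bound path algebra with $n$ simple modules has $\rho(\Lambda)=n$. By the criterion of Skowro\'nski--Waschb\"usch \cite{SW83}, in the form recalled in \cite{BHK}, a representation-finite one is special biserial if and only if $\beta(\Lambda)\leq2$. Corollary \ref{cor:biserial} therefore contains the conjecture of \cite{BHK} and the main theorem of \cite{Eno26}.

The following example shows that the constant $1/3$ cannot be increased.

\begin{example}\label{ex:sharp}
Let $\Lambda_1$ be the path algebra of the quiver with arrows
\[
1\to2\to4,\qquad1\to3\to4,\qquad4\to5,
\]
modulo the relation that identifies the two paths from $1$ to $4$. We denote an indecomposable module by the list of its composition factors. The indecomposable projectives are $5$, $45$, $245$, $345$, and $12345$, and only the last is injective. Put $M=23445$. Knitting gives $18$ indecomposables and the following $13$ Auslander--Reiten sequences, written without the zeros:
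\begin{gather*}
5\to45\to4,\qquad 45\to245\oplus345\oplus4\to M,\\
245\to M\to34,\qquad 345\to M\to24,\qquad 4\to M\to2345,\\
M\to34\oplus24\oplus2345\to234,\\
34\to234\to2,\qquad 24\to234\to3,\qquad 2345\to234\oplus12345\to1234,\\
234\to2\oplus3\oplus1234\to123,\\
2\to123\to13,\qquad 3\to123\to12,\qquad 123\to13\oplus12\to1.
\end{gather*}
Three of them are branched. They form a run with types $(\tR_2,\tF_1,\tB)$ and indices $0,1,0$. Hence $t(\Lambda_1)=3$ and $\Mag{\Lambda_1}=6=5+\frac13\cdot3$.

For $N\geq1$, take $N$ copies of this bound quiver, identify the vertex $1$ of each copy with the vertex $5$ of the next, and impose that every path passing through an identified vertex is zero. The resulting algebra $\Lambda_N$ is connected and has $4N+1$ simple modules. Knitting reproduces the sequences above once for each copy. Therefore $t(\Lambda_N)=3N$ and $\Mag{\Lambda_N}=(4N+1)+N$, so the lower bound is attained.
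\end{example}

For algebras that are not bound path algebras, the results cannot be read off from an extension of scalars.

\begin{example}
The real hereditary algebra
\[
\Lambda=\begin{pmatrix}\mathbb R&0&0\\ \mathbb R&\mathbb R&0\\ \mathbb C&\mathbb C&\mathbb C\end{pmatrix}
\]
is representation-finite, and each of its Auslander--Reiten sequences has at most two middle terms. Hence $\Mag{\Lambda}=\rho(\Lambda)=\frac52$. On the other hand, $\mathbb C\otimes_{\mathbb R}\Lambda$ is a path algebra of type $D_4$. It has four simple modules, and its module category has magnitude $5$.
\end{example}

\begin{remark}\label{rem:upper}
A path algebra $\Lambda$ of type $E_8$ has $t(\Lambda)=14$, and $\Mag{\Lambda}-\rho(\Lambda)=29-8=21$ by \cite{BHK}. The best constant in the upper bound of Theorem \ref{thm:main} thus lies between $3/2$ and $2$. We have not determined it.
\end{remark}

\end{document}
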